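\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lG}{\ell_{\mathcal{G}}}
\newcommand{\lP}{\ell_{\mathcal{P}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\mmle}{\mathsf{mmle}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\sloppy

\title{Relations between Information and Estimation:\\ A Characterization of the Channels that Admit Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian and Poisson channels, the derivative of mutual information with respect to the signal-to-noise ratio is a minimum mean estimation loss. Jiao, Venkat and Weissman extended this relation to scalar L\'evy channels under integrability conditions, and conjectured that no larger family admits it. We determine all families that do. A family of channels with densities satisfies the relation, for some fixed loss, if and only if it is equivalent to a Gaussian channel in parallel with a Poisson point process channel. For all such channels we prove the relation, and its mismatched version, for arbitrary input laws and without stochastic calculus. The conjecture turns out to be true among one-parameter exponential families and false outside them. We also find all Bregman divergences on an interval that can serve as the loss.
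\end{abstract}

\section{Introduction}

Several basic channels tie the growth of information to the difficulty of estimation. The first modern example is the I-MMSE formula of Guo, Shamai and Verd\'u \cite{GSV05}. If $X$ has finite variance and $Y_\gamma|X\sim\mathcal{N}(\gamma X,\gamma)$, then
\begin{equation}\label{eq:immse}
\frac{\partial}{\partial\gamma}I(X;Y_\gamma)=\E\,\lG(X,\E[X|Y_\gamma]),\qquad \lG(x,\hat x)=\tfrac12(x-\hat x)^2 .
\end{equation}
Here $\gamma$ is the signal-to-noise ratio (SNR). Wu and Verd\'u \cite{WV12} showed that finiteness of the mutual information is enough. For $Y_\gamma|X\sim\mathsf{Poi}(\gamma X)$, the same formula holds \cite{GSV08,AW12} with the loss
\begin{equation}
\lP(x,\hat x)=x\ln(x/\hat x)-x+\hat x .
\end{equation}
Both results have mismatched versions \cite{V10,AW12}. If the estimator is designed for an input law $Q$ while the true law is $P$, its excess loss, integrated over the SNR, is $D(P_{Y_\gamma}\|Q_{Y_\gamma})$. These are known as the I-MMLE (minimum mean loss in estimation) and D-MLE relations.

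Jiao, Venkat and Weissman \cite{JVW14} unified the two models. Their \emph{discrete-time L\'evy channels}, which we call scalar L\'evy channels, are the natural exponential families generated by a real L\'evy process. Writing $\theta$ for the natural parameter and $\nu$ for the L\'evy measure, they proved the I-MMLE relation under several conditions, among them
\begin{equation}\label{eq:oldcond}
\E\int|\theta z|\,e^{\theta z}\,\nu(dz)<\infty .
\end{equation}
When $\nu$ is infinite they also need a condition on the posterior. If the jumps have infinite variation, that is, $\int_{|z|<1}|z|\,\nu(dz)=\infty$, then \eqref{eq:oldcond} fails for every nonconstant input. They closed with two problems: to prove the relations without continuous-time stochastic process theory, and to show that no larger family of channels admits them.

Later work added further examples. The same authors treated semimartingale channels \cite{JVW17}, under assumptions that force $\nu$ to be finite when specialized to scalar L\'evy channels. Gorle and Weissman \cite{GW26} proved both relations for a finite-alphabet channel used a Poisson number of times. We know of no earlier converse, that is, no result deriving the form of the channel from the relation.

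Our contributions are the following.
\begin{enumerate}
\item We prove the I-MMLE and D-MLE relations for \emph{all} input laws, over a class that we call generalized L\'evy channels (Theorems \ref{thm:I} and \ref{thm:D}). The class contains every scalar L\'evy channel. The proofs use no stochastic integration.
\item We prove that this class is maximal (Theorem \ref{thm:converse}). The converse assumes only the I-MMLE relation for finitely supported inputs, with an arbitrary fixed loss. It assumes no coupling or ordering between different SNR levels.
\item We settle the conjecture of \cite{JVW14} under this reading. It holds among one-parameter exponential families (Theorem \ref{thm:nef}) and fails in general.
\item We characterize the Bregman divergences for which a formula exactly like \eqref{eq:immse} holds in some channel (Theorem \ref{thm:bregman}).
\end{enumerate}

Some of the ingredients are classical. Splitting an observation into small increments is the incremental-channel method of \cite{GSV05}. The decomposition of an infinitely divisible statistical experiment into Gaussian and Poisson factors is due to Le Cam \cite{LC86}; see also \cite{JMS85}. We reprove it in the measurable form that we need. The new step in the converse is that the I-MMLE relation \emph{forces} infinite divisibility. Entropy formulas for path measures under a finite entropy condition alone are known from Girsanov theory \cite{L12}. They are close in spirit to Theorem \ref{thm:D}, but we do not use them.

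Section \ref{sec:channels} defines the channels and Section \ref{sec:main} states the main results. Section \ref{sec:recover} recovers earlier results and Section \ref{sec:examples} gives two examples. Section \ref{sec:discussion} discusses the conjecture and the possible losses. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusions} concludes.

\section{Generalized L\'evy channels}\label{sec:channels}

Input, output and mark spaces are standard Borel, and channels are Markov kernels. We use $0\cdot\infty=0$, $\lP(0,t)=t$, and $\lP(s,0)=\infty$ for $s>0$. With these conventions $\lP$ is lower semicontinuous on $[0,\infty)^2$. We write $\dH(\mu,\mu')^2=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$ for the squared Hellinger distance, which is jointly convex.

\subsection{Characteristics and loss}

Fix a $\sigma$-finite measure $\nu$ on a space $\Z$ of marks. A \emph{characteristic} is a pair $a=(u,\lambda)$, where $u\in\R^{\mathbb N}$ and $\lambda:\Z\to[0,\infty)$ is Borel and defined up to $\nu$-null sets. The \emph{coordinates} of $a$ are the numbers $u_i$ and $\lambda(z)$. With $|u|^2=\sum_iu_i^2$, define
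\begin{align}
\ell(a,a')&=\tfrac12|u-u'|^2+\int\lP(\lambda,\lambda')\,d\nu,\label{eq:loss}\\
d(a,a')^2&=\tfrac18|u-u'|^2+\tfrac12\int\big(\sqrt\lambda-\sqrt{\lambda'}\big)^2d\nu .
\end{align}
Both take values in $[0,\infty]$. The function $d^2$ is jointly convex, and $2d^2\le\ell$. Expectations of characteristics are taken coordinatewise. The next lemma is the usual orthogonality property of Bregman divergences \cite{BGW05}, with infinite values allowed.

\begin{lemma}\label{lem:pyth}
Let $A$ be a random characteristic whose coordinates are integrable, for all $i$ and $\nu$-almost all $z$. For every characteristic $b$,
\[
\E\,\ell(A,b)=\E\,\ell(A,\E A)+\ell(\E A,b)\quad\text{in }[0,\infty].
\]
\end{lemma}
\begin{IEEEproof}
By Tonelli's theorem it suffices to treat one coordinate $\xi$, with mean $m$. The difference $\lG(\xi,b)-\lG(\xi,m)-\lG(m,b)$ is a constant multiple of $\xi-m$, so it has mean zero. The same holds for $\lP$ when $m,b>0$. If $m=0$, both sides of the identity for $\lP$ equal $b$. If $m>0=b$, both are infinite.
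\end{IEEEproof}

\subsection{The generalized L\'evy channel}

For $\gamma\ge0$, let $\Pi^a_\gamma$ be the law of a pair $(G,N)$. Here the $G_i\sim\mathcal N(\gamma u_i,\gamma)$ are independent, and $N$ is an independent Poisson point process on $\Z$ with intensity measure $\gamma\lambda\,d\nu$.

\begin{definition}[Generalized L\'evy channel]\label{def:channel}
Let $a(x)=(u(x),\lambda(x,\cdot))$, $x\in\X$, where $u$ and $\lambda$ are Borel and $d(a(x),a(x'))<\infty$ for all $x,x'$. The generalized L\'evy channel with characteristics $a(\cdot)$ has output $Y_\gamma|X\sim\Pi_\gamma^{a(X)}$ at SNR $\gamma$.
\end{definition}

Fix $x_0\in\X$, and let $\A$ be the set of characteristics at finite distance from $a(x_0)$. Then $(\A,d)$ is isometric to a closed subset of a separable Hilbert space. Choose sets $\Z_k\uparrow\Z$ on which both $\nu$ and $\lambda(x_0,\cdot)\,d\nu$ are finite. Then $\int_{\Z_k}\lambda\,d\nu$ is bounded on bounded subsets of $\A$. We regard $N$ as a counting measure that is finite on each $\Z_k$.

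Let $a,a',a_j\in\A$, let $\beta$ be a finite probability vector with positive entries, and put $\bar u=\sum_j\beta_ju_j$. Then
\begin{align}
D(\Pi^a_\gamma\|\Pi^{a'}_\gamma)&=\gamma\,\ell(a,a'),\label{eq:kl}\\
-\ln\int\prod_j(d\Pi^{a_j}_\gamma)^{\beta_j}&=\gamma\Big[\tfrac12\sum_j\beta_j|u_j-\bar u|^2+\int\Big(\sum_j\beta_j\lambda_j-\prod_j\lambda_j^{\beta_j}\Big)d\nu\Big].\label{eq:ht}
\end{align}
These standard formulas are direct computations for one Gaussian coordinate or one Poisson count. They extend by independence and by martingale convergence along refining finite partitions of the sets $\Z_k$; see \cite{Les24} for Poisson divergences in this generality. In particular,
\begin{equation}\label{eq:hell}
\dH(\Pi_\gamma^a,\Pi_\gamma^{a'})^2=2\big(1-e^{-\gamma d(a,a')^2}\big)\le2\gamma\,d(a,a')^2 .
\end{equation}
So the finiteness condition in Definition \ref{def:channel} says only that no two inputs can be told apart with certainty.

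We couple the outputs so that $(Y_\gamma)$ has stationary independent increments given $X$. Given $Y_\gamma$, the earlier outputs are obtained from Brownian bridges and independent thinning, whatever the input. Hence $Y_\gamma$ is sufficient for the outputs up to SNR $\gamma$.

\begin{lemma}\label{lem:means}
For every input law and every $\gamma>0$, almost surely $\E[|u_i(X)|\,|\,Y_\gamma]<\infty$ for all $i$, and $\E[\lambda(X,z)|Y_\gamma]<\infty$ for $\nu$-almost all $z$.
\end{lemma}
\begin{IEEEproof}
Take $\xi=u_i(X)$ and $S=G_i$, or take $\xi=\int_{\Z_k}\lambda(X,z)\nu(dz)$ and $S=N(\Z_k)$. Given $S=s$, the posterior has density proportional to $e^{s\xi-\gamma\xi^2/2}$, respectively $\xi^se^{-\gamma\xi}$, with respect to the prior. This density times $|\xi|$ is bounded, so $\E[|\xi|\,|\,S]<\infty$. The events $\{\E[|\xi|\,|\,S]\le n\}$ are determined by $Y_\gamma$, and $|\xi|$ is integrable on each of them. Thus $\E[|\xi|\,|\,Y_\gamma]<\infty$ almost surely. Tonelli's theorem gives the claim for $\lambda$.
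\end{IEEEproof}

\subsection{Equivalent channels}

Let $W=(W^x)_{x\in\X}$ be any channel and let $F\subset\X$ be finite. Put $M=\sum_{x\in F}W^x$. The \emph{standard measure} of $W$ on $F$ is the image $m$ of $M$ under $w=(dW^x/dM)_{x\in F}$. It is a measure on the probability simplex with $\int w_x\,dm=1$ for each $x$. Following Blackwell \cite{B51}, two channels are \emph{equivalent}, written $W\equiv W'$, if their standard measures agree on every finite set.

It is classical \cite{LC86,T91} that $W\equiv W'$ if and only if the \emph{Hellinger transforms} $\int\prod_j(dW^{x_j})^{\beta_j}$ agree for all finite lists of inputs and all probability vectors $\beta$ with positive entries. We write $W\otimes W'$ for the channel that sends one input through $W$ and $W'$ independently.

A channel is \emph{dominated} if all $W^x$ have densities with respect to one $\sigma$-finite measure. This holds exactly when $\{W^x\}$ is separable in total variation. By \eqref{eq:hell}, generalized L\'evy channels are dominated. We will use the following standard fact.

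\begin{lemma}\label{lem:equiv}
If $W\equiv W'$ and $W$ is dominated, then the two channels have sufficient statistics with the same conditional law given the input.
\end{lemma}
\begin{IEEEproof}
The channels have the same pairwise total variation distances, so one sequence $x_1,x_2,\dots$ is dense for both. Put $M=\sum_j2^{-j}W^{x_j}$ and $S=(dW^{x_j}/dM)_j$, and define $S'$ in the same way from $W'$. Approximating $M$ by its partial sums shows that the law of $S$ under each $W^{x_j}$ is determined by the standard measures. The conditional law of the output given $S$, computed under $M$, is valid under each $W^{x_j}$. Both statements pass to all inputs by total variation limits.
\end{IEEEproof}

All posteriors are functions of a sufficient statistic. Theorems \ref{thm:I} and \ref{thm:D} below therefore hold for every channel equivalent to a generalized L\'evy channel.

\section{Main results}\label{sec:main}

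For an input law $P$ and $\gamma>0$, define
\[
\hat X^P_\gamma=\E_P[a(X)|Y_\gamma],\qquad \mmle_P(\gamma)=\E_P\,\ell(a(X),\hat X_\gamma^P).
\]
By Lemma \ref{lem:means} the reconstruction $\hat X^P_\gamma$ always exists. By Lemma \ref{lem:pyth} it minimizes the mean loss.

\begin{theorem}\label{thm:I}
For every generalized L\'evy channel, every input law $P$ and every $\gamma\geq0$,
\begin{equation}\label{eq:I}
I(X;Y_\gamma)=\int_0^\gamma\mmle_P(\alpha)\,d\alpha\quad\text{in }[0,\infty].
\end{equation}
The mutual information is either infinite for all $\gamma>0$ or finite for all $\gamma>0$. In the second case $\mmle_P$ is finite, nonincreasing and continuous on $(0,\infty)$, and
\[
\frac{\partial}{\partial\gamma}I(X;Y_\gamma)=\mmle_P(\gamma)\quad\text{for every }\gamma>0 .
\]
\end{theorem}

In the mismatched setting, $\hat X^Q_\alpha$ is determined only $Q_{Y_\alpha}$-almost surely. Any measurable version may be used below.

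\begin{theorem}\label{thm:D}
For every generalized L\'evy channel, all input laws $P,Q$ and every $\gamma\ge0$,
\begin{equation}\label{eq:D}
D(P_{Y_\gamma}\|Q_{Y_\gamma})=\int_0^\gamma\E_P\,\ell(\hat X^P_\alpha,\hat X^Q_\alpha)\,d\alpha\quad\text{in }[0,\infty].
\end{equation}
\end{theorem}

By Lemma \ref{lem:pyth}, the integrand equals the cost of mismatch $\E_P\,\ell(a(X),\hat X^Q_\alpha)-\mmle_P(\alpha)$ whenever $\mmle_P(\alpha)$ is finite. The form \eqref{eq:D} remains meaningful when it is not.

\begin{corollary}\label{cor:infty}
If $x\mapsto a(x)$ is injective, then for all $P$ and $Q$,
\[
H(X)=\int_0^\infty\mmle_P(\alpha)\,d\alpha,\qquad D(P\|Q)=\int_0^\infty\E_P\,\ell(\hat X^P_\alpha,\hat X^Q_\alpha)\,d\alpha,
\]
where $H(X)=\infty$ if $X$ is not discrete.
\end{corollary}

We now turn to the converse. Let $(W_\gamma)_{\gamma\ge0}$ be any family of channels with input space $\X$, and let $Y_\gamma$ be the output of $W_\gamma$. A \emph{loss} is any function $L:\X\times\mathcal B\to[0,\infty]$, where $\mathcal B$ is an arbitrary nonempty set of reconstructions. For finitely supported $P$, its minimum mean value is
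\[
U_L(P)=\inf_{b\in\mathcal B}\sum_xP(x)L(x,b).
\]

\begin{definition}\label{def:obey}
The family $(W_\gamma)$ \emph{obeys the I-MMLE relation with loss $L$} if, for every finitely supported $P$ and every $\gamma\ge0$,
\begin{equation}\label{eq:obey}
I(X;Y_\gamma)=\int_0^\gamma\E\,U_L(P_{X|Y_\alpha})\,d\alpha .
\end{equation}
\end{definition}

The integrand is the minimum mean loss in estimating $X$ from $Y_\alpha$. As in the Gaussian and Poisson cases, the loss depends on neither $P$ nor the SNR, and no information is conveyed at SNR zero.

\begin{theorem}\label{thm:converse}
For any family $(W_\gamma)_{\gamma\ge0}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The family obeys the I-MMLE relation with some loss $L$.
\item[(ii)] $W_s\otimes W_t\equiv W_{s+t}$ for all $s,t\ge0$, and $I(X;Y_\gamma)\to0$ as $\gamma\downarrow0$ for every finitely supported $P$.
\item[(iii)] On every nonempty Borel set $\X'\subset\X$ on which $W_\gamma$ is dominated for some $\gamma>0$, there is one generalized L\'evy channel that is equivalent to $W_\gamma$ at every SNR $\gamma$.
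\end{enumerate}
In this case $U_L(P)=\E_P\,\ell(a(X),\E_Pa(X))$ for every finitely supported $P$ on $\X'$. Moreover, two families that obey the relation with the same $U_L$ are equivalent at every SNR.
\end{theorem}

For channels with densities we may take $\X'=\X$. Then the I-MMLE relation for finitely supported inputs already implies \eqref{eq:I} and \eqref{eq:D} for all inputs. In general, an input law with $I(X;Y_\gamma)<\infty$ for some $\gamma>0$ is carried by the dominated set $\{x:W_\gamma^x\ll P_{Y_\gamma}\}$. So (iii) covers every input law with finite mutual information.

\section{Recovering earlier results}\label{sec:recover}

\subsection{Scalar L\'evy channels}

Let $\mu_\gamma$ be the law at time $\gamma$ of a real L\'evy process with diffusion coefficient $\sigma$, L\'evy measure $\nu$ and cumulant generating function $\kappa$. The scalar L\'evy channel of \cite{JVW14} has output law
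\begin{equation}\label{eq:scalar}
e^{\theta y-\gamma\kappa(\theta)}\mu_\gamma(dy),\qquad\theta\in\Theta=\{\kappa<\infty\},
\end{equation}
with the input labeled by $\kappa'(\theta)$. Put $\bar\theta=\sum_j\beta_j\theta_j$. The Hellinger transform of \eqref{eq:scalar} is $e^{-\gamma\psi}$, where the L\'evy--Khintchine formula \cite{S99} gives
\[
\psi=\sum_j\beta_j\kappa(\theta_j)-\kappa(\bar\theta)=\frac{\sigma^2}{2}\sum_j\beta_j(\theta_j-\bar\theta)^2+\int\Big(\sum_j\beta_je^{\theta_jz}-e^{\bar\theta z}\Big)\nu(dz)<\infty .
\]
By \eqref{eq:ht}, the channel is equivalent to the generalized L\'evy channel with $u(\theta)=(\sigma\theta,0,0,\dots)$ and $\lambda(\theta,z)=e^{\theta z}$. This proves the following.

\begin{corollary}\label{cor:scalar}
In every scalar L\'evy channel, Theorems \ref{thm:I} and \ref{thm:D} hold for all input laws on $\Theta$, with the loss $\sigma^2\lG(\theta,\hat x_0)+\int\lP(e^{\theta z},\hat x_z)\,\nu(dz)$ of \cite{JVW14}.
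\end{corollary}

Thus the integrability hypotheses in \cite[Sec.~III]{JVW14} can all be deleted, including for the gamma and negative binomial channels.

\subsection{Gaussian, Poisson and Poissonized channels}

A single Gaussian coordinate gives the I-MMSE formula for finite mutual information \cite{WV12}, and the mismatch formula of \cite{V10} with no moment assumption. A single mark with $\lambda(x)=x\ge0$ gives the Poisson formulas for arbitrary laws on $[0,\infty)$. This removes the bounded-support assumption of \cite{AW12} and the integrability condition that replaced it in \cite{JVW14}.

If $\lambda(x,\cdot)$ is the transition density of a fixed channel and $u=0$, then $N$ is a Poisson number of independent outputs of that channel. The loss between two such densities is their relative entropy. This gives the basic static identities of \cite{GW26}, now without finite alphabets or support conditions.

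\section{Two examples}\label{sec:examples}

\subsection{The hyperbolic secant channel}

Take $\kappa(\theta)=-\ln\cos\theta$ for $|\theta|<\pi/2$, so that the input is $x=\tan\theta\in\R$. This is one of Morris's exponential families with quadratic variance \cite{M82}. Here $\sigma=0$ and $\nu(dz)=dz/(2z\sinh(\pi z/2))$. The jumps have infinite variation, so no nonconstant input satisfies \eqref{eq:oldcond}. Corollary \ref{cor:scalar} gives, for every input,
\[
I(X;Y_\gamma)=\int_0^\gamma\!\!\int_{\R}\E\,\lP\big(e^{z\arctan X},\,\E[e^{z\arctan X}|Y_\alpha]\big)\frac{dz\,d\alpha}{2z\sinh(\pi z/2)} .
\]

\subsection{A Gaussian and a Poisson look at one input}\label{sec:pair}

Let $X>0$, and let $Y_\gamma=(G,N)$ with $G\sim\mathcal N(\gamma X,\gamma)$ and $N\sim\mathsf{Poi}(\gamma X)$ conditionally independent. Theorems \ref{thm:I} and \ref{thm:D} hold with the loss $\lG+\lP$, and the optimal reconstruction is the single number $\E[X|Y_\gamma]$.

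This channel is not equivalent to a scalar L\'evy channel under any relabeling of the inputs. Indeed, up to constants, the log-likelihood ratios of the inputs $2$ and $3$ against the input $1$ are $G+N\ln2$ and $2G+N\ln3$. Their joint law is not carried by a line. In \eqref{eq:scalar}, the joint law of any two log-likelihood ratios is carried by a line.

\section{Channels and loss functions: a discussion}\label{sec:discussion}

\subsection{The maximality conjecture}

The conjecture of \cite{JVW14} was stated informally, and Definition \ref{def:obey} is our reading of it. Taken literally it is false. Vector Gaussian channels and the channels of \cite{GW26} already point to this, and Section \ref{sec:pair} gives a counterexample with a scalar input and a scalar estimate. Theorem \ref{thm:converse} identifies the correct maximal class. Within one-parameter exponential families, the setting of \cite{JVW14}, the conjecture is true.

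\begin{theorem}\label{thm:nef}
Let $(W_\gamma)$ obey the I-MMLE relation with some loss. Suppose that for one value $\gamma_0>0$,
\[
W^x_{\gamma_0}(dy)=e^{\theta(x)T(y)-K(x)}\mu(dy),
\]
with $T$ and $\theta$ real valued and $\theta$ nonconstant. Fix $x_0\in\X$. Then there is a real L\'evy process such that, for every $\gamma$, the channel $W_\gamma$ is equivalent to \eqref{eq:scalar} with natural parameter $\theta(x)-\theta(x_0)$.
\end{theorem}

\subsection{When is the conditional mean enough?}

In \eqref{eq:immse} the reconstruction is the conditional mean of the input. Under mild conditions, the losses for which the conditional mean is always optimal are the Bregman divergences $d_\phi(x,b)=\phi(x)-\phi(b)-\phi'(b)(x-b)$; see \cite{BGW05}. We can say exactly which of them occur.

\begin{theorem}\label{thm:bregman}
Let $\phi$ be convex and differentiable on an open interval $J$. Some family of channels with input space $J$ obeys the I-MMLE relation with loss $d_\phi$ on $J\times J$ if and only if $\phi\in C^2(J)$ and
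\begin{equation}\label{eq:stieltjes}
\phi''(x)=\sigma^2+\int_{\R\setminus J}\frac{\rho(dr)}{|x-r|},\qquad x\in J,
\end{equation}
for some $\sigma\ge0$ and some measure $\rho$. The family is then unique up to equivalence. Its output is a $\mathcal N(\gamma\sigma x,\gamma)$ variable together with an independent Poisson process of intensity $\gamma|x-r|\,\rho(dr)$.
\end{theorem}

For $J=\R$, only squared error and the Gaussian channel remain. For $J=(0,\infty)$, the theorem allows $\phi(x)=x\ln x$ and $\phi(x)=x^p$ with $1<p\le2$, and it forces $x\phi''(x)$ to be nondecreasing. The divergences that \cite{JVW14} associates with the gamma and negative binomial channels have $\phi''(x)=1/x^2$ and $\phi''(x)=1/(x(1+x))$. Neither is the loss of \emph{any} family of channels. This explains why function-valued reconstructions appear for those two channels.

\section{Proofs}\label{sec:proofs}

We first prove an identity for the information about one binary label, which is always finite. Letting one value of the label become rare then gives Theorem \ref{thm:D}, and Theorem \ref{thm:I} follows. Regular conditional distributions are chosen jointly measurable in the SNR and the output.

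\subsection{Information about a binary label}

For $0<\epsilon<1$ and $p,q\ge0$, let
\[
\Psi_\epsilon(p,q)=\epsilon\,\lP(p,m)+(1-\epsilon)\,\lP(q,m),\qquad m=\epsilon p+(1-\epsilon)q .
\]
If $V\sim\mathsf{Bern}(\epsilon)$ and $Y$ has densities $p$ and $q$ given $V=1$ and $V=0$, then $I(V;Y)=\int\Psi_\epsilon(p,q)$. Bounds like (a) below are well known \cite{Top00}.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] $\Psi_\epsilon(p,q)\le2(\sqrt p-\sqrt q)^2$.
\item[(b)] For each $\epsilon$, the function $(s,t)\mapsto\Psi_\epsilon(s^2,t^2)^{1/2}$ is Lipschitz on $[0,\infty)^2$.
\item[(c)] As $\epsilon\downarrow0$, we have $\Psi_\epsilon(p,q)/\epsilon\uparrow\lP(p,q)$, and for all characteristics $a,a'$,
\[
\epsilon^{-1}\min_b\big\{\epsilon p\,\ell(a,b)+(1-\epsilon)q\,\ell(a',b)\big\}\ \uparrow\ p\,\ell(a,a')\,\one\{q>0\}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Since $\lP(p,m)\le(p-m)^2/m$, we have $\Psi_\epsilon\le\epsilon(1-\epsilon)(p-q)^2/m$. Now use $m\ge\epsilon(1-\epsilon)(p+q)$ and $(p-q)^2\le2(p+q)(\sqrt p-\sqrt q)^2$.

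(b) The function is homogeneous of degree one, so it suffices to consider the segment $s+t=1$. There $\Psi_\epsilon(s^2,t^2)$ is continuously differentiable, because $s^2\ln s$ is. It is positive except at $s=t$, where it is smooth and has a zero of order exactly two. Hence its square root is Lipschitz.

(c) The left side is the minimum of $p\,\ell(a,b)+(\epsilon^{-1}-1)q\,\ell(a',b)$, which increases as $\epsilon$ decreases. It is zero if $q=0$. Let $q>0$. The choice $b=a'$ bounds it by $p\,\ell(a,a')$. By Lemma \ref{lem:pyth} the minimizer is the weighted mean of $a$ and $a'$, which tends to $a'$ coordinatewise. Lower semicontinuity and Fatou's lemma give the matching lower bound. The claim for $\Psi_\epsilon$ is the case of one mark and unit weights.
\end{IEEEproof}

A \emph{label} is a finite-valued random variable that is conditionally independent of the outputs given $X$. For labels $V$ and $C$, put $\hat a_t=\E[a(X)|Y_t]$, $\hat a_t(V)=\E[a(X)|V,Y_t]$, and
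\[
R_t(V)=\E\,\ell(\hat a_t(V),\hat a_t),\qquad R_t(V|C)=\E\,\ell(\hat a_t(V,C),\hat a_t(C)).
\]
Lemma \ref{lem:pyth}, applied conditionally, gives the chain rule
\begin{equation}\label{eq:chain}
R_t(V,C)=R_t(C)+R_t(V|C)=R_t(V)+R_t(C|V).
\end{equation}
When $a(X)$ is bounded in $\A$, these quantities are also defined at $t=0$.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item[(a)] If $A=a(X)$ takes finitely many values, then $U_*=\E\,\ell(A,\E A)$ is finite and $I(A;Y_\delta)/\delta\to U_*$ as $\delta\downarrow0$.
\item[(b)] If $a(X)$ lies in a set of diameter $\Delta<\infty$ and $V$ is a binary label, then $I(V;Y_\delta)\le4\Delta^2\delta$ and $I(V;Y_\delta)/\delta\to R_0(V)$ as $\delta\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Let $A=a_j=(u_j,\lambda_j)$ with probability $\pi_j>0$, and write $\bar a=\E A=(\bar u,\bar\lambda)$. Since $\lambda_j\le\bar\lambda/\pi_j$, the bound $\lP(\lambda_j,\bar\lambda)\le(\lambda_j-\bar\lambda)^2/\bar\lambda$ shows that $\ell(a_j,\bar a)$ is at most a constant times $d(a_j,\bar a)^2$. This is finite by convexity. By \eqref{eq:kl},
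\[
I(A;Y_\delta)\le\sum_j\pi_jD(\Pi^{a_j}_\delta\|\Pi^{\bar a}_\delta)=\delta U_* .
\]
For the lower bound, apply the Donsker--Varadhan inequality to the test function $\langle c,G\rangle+\int f\,dN$. Here $c$ has finitely many nonzero entries, and $f$ is bounded and supported in some $\Z_k$. This gives
\[
D(\Pi^{a_j}_\delta\|P_{Y_\delta})\ge\delta\Big[\langle c,u_j\rangle+\int f\lambda_j\,d\nu\Big]-\ln\sum_i\pi_i\exp\Big(\delta\Big[\langle c,u_i\rangle+\tfrac12|c|^2+\int(e^f-1)\lambda_i\,d\nu\Big]\Big).
\]
Hence
\[
\liminf_{\delta\downarrow0}\delta^{-1}D(\Pi^{a_j}_\delta\|P_{Y_\delta})\ge\langle c,u_j-\bar u\rangle-\tfrac12|c|^2+\int\big(f\lambda_j-(e^f-1)\bar\lambda\big)d\nu .
\]
Let $c$ be the first $k$ entries of $u_j-\bar u$. Let $f$ be $\ln(\lambda_j/\bar\lambda)$ clipped to $[-k,k]$ on $\Z_k\cap\{\bar\lambda>0\}$, and zero elsewhere. As $k\to\infty$, the right side increases to $\ell(a_j,\bar a)$. Averaging over $j$ proves (a).

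(b) The bound follows from Lemma \ref{lem:psi}(a), convexity of $\dH^2$, and \eqref{eq:hell}. For the limit we may assume that $\epsilon=\Pr(V=1)\in(0,1)$. If $A=a(X)$ takes finitely many values, apply (a) to both terms of $I(V;Y_\delta)=I(A;Y_\delta)-I(A;Y_\delta|V)$. By Lemma \ref{lem:pyth}, the difference of the two limits is $R_0(V)$.

In general, fix $\eta>0$. By separability and boundedness, there is a finite-valued function $A'$ of $X$, with values in $\A$, such that $\E[d(A,A')^2|V=v]\le\eta^2$ for $v=0,1$. Replace $A$ by $A'$. By convexity and \eqref{eq:hell}, each conditional output law given $V=v$ moves by at most $\eta\sqrt{2\delta}$ in $\dH$. Each conditional mean $(u^v,\lambda^v)=\E[A|V=v]$ moves by at most $\eta$ in $d$. Note that
\[
R_0(V)=\tfrac12\epsilon(1-\epsilon)|u^1-u^0|^2+\int\Psi_\epsilon(\lambda^1,\lambda^0)\,d\nu .
\]
By Lemma \ref{lem:psi}(b) and Minkowski's inequality, both $(I(V;Y_\delta)/\delta)^{1/2}$ and $R_0(V)^{1/2}$ change by at most $c_\epsilon\eta$, where $c_\epsilon$ depends only on $\epsilon$. Let $\delta\downarrow0$ and then $\eta\downarrow0$.
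\end{IEEEproof}

\begin{lemma}\label{lem:label}
For every input law and every binary label $V$,
\begin{equation}\label{eq:label}
I(V;Y_\gamma)=\int_0^\gamma R_t(V)\,dt .
\end{equation}
\end{lemma}
\begin{IEEEproof}
\emph{Bounded inputs.} Suppose that $a(X)$ lies in a set of diameter $\Delta$. By sufficiency,
\[
I(V;Y_{t+\delta})-I(V;Y_t)=I(V;Y_{t+\delta}-Y_t\,|\,Y_t).
\]
Given $Y_t$, the increment is an output at SNR $\delta$, and $(V,X)$ follows its posterior law. Apply Lemma \ref{lem:low}(b) to this posterior. It shows that $t\mapsto I(V;Y_t)$ is Lipschitz. By dominated convergence, the right derivative is $R_t(V)$. This proves \eqref{eq:label} for bounded inputs.

\emph{Truncation.} In general, let $C_n=\one\{d(a(X),a(x_0))\le n\}$. Then $C_n\uparrow1$ and $H(C_n)\to0$. The bounded case, applied conditionally on $C_n=1$, gives
\begin{equation}\label{eq:trunc}
I_n:=\Pr(C_n=1)\,I(V;Y_\gamma|C_n=1)=\int_0^\gamma\E\big[C_n\,\ell(\hat a_t(V,C_n),\hat a_t(C_n))\big]dt .
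\end{equation}
We have $|I(V;Y_\gamma|C_n)-I(V;Y_\gamma)|\le H(C_n)$ and $I(V;Y_\gamma|C_n=0)\le\ln2$. Hence $I_n\to I(V;Y_\gamma)$.

\emph{Lower bound.} Fix $t>0$. On $\{C_n=1\}$,
\[
\hat a_t(V,C_n)=\E[C_na(X)|V,Y_t]\,/\,\E[C_n|V,Y_t].
\]
By Lemma \ref{lem:means} and dominated convergence, this tends to $\hat a_t(V)$ coordinatewise, almost surely. Likewise $\hat a_t(C_n)\to\hat a_t$. Fatou's lemma in \eqref{eq:trunc} yields
\begin{equation}\label{eq:lower}
\int_0^\gamma R_t(V)\,dt\le I(V;Y_\gamma).
\end{equation}

\emph{Upper bound.} Inequality \eqref{eq:lower} holds for every input law and every binary label. We may therefore apply it to the label $C_n$, conditionally on each value of $V$, to get
\[
\int_0^\gamma R_t(C_n|V)\,dt\le I(C_n;Y_\gamma|V)\le H(C_n).
\]
The integrand in \eqref{eq:trunc} is at most $R_t(V|C_n)$. By \eqref{eq:chain}, this is at most $R_t(V)+R_t(C_n|V)$. Thus $I_n\le\int_0^\gamma R_t(V)\,dt+H(C_n)$. Let $n\to\infty$.
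\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:D}}

Let $V\sim\mathsf{Bern}(\epsilon)$, and let $X$ have law $P$ given $V=1$ and law $Q$ given $V=0$. Let $p_t,q_t$ be the densities of $P_{Y_t},Q_{Y_t}$ with respect to their sum $M_t$. By Lemma \ref{lem:pyth}, identity \eqref{eq:label} reads
\[
\int\Psi_\epsilon(p_\gamma,q_\gamma)\,dM_\gamma=\int_0^\gamma\!\!\int\min_b\big\{\epsilon p_t\,\ell(\hat X^P_t,b)+(1-\epsilon)q_t\,\ell(\hat X^Q_t,b)\big\}\,dM_t\,dt .
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$. Lemma \ref{lem:psi}(c) and monotone convergence give
\[
D(P_{Y_\gamma}\|Q_{Y_\gamma})=\int_0^\gamma\E_P\big[\ell(\hat X^P_t,\hat X^Q_t)\,\one\{q_t(Y_t)>0\}\big]\,dt .
\]
If the left side is finite, then $P_{Y_t}\ll Q_{Y_t}$ for $t\le\gamma$ by data processing, so the indicator equals one almost surely. If it is infinite, the integral stays infinite when the indicator is dropped. In both cases \eqref{eq:D} follows. \hfill$\blacksquare$

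\subsection{Proof of Theorem \ref{thm:I}}

Apply Theorem \ref{thm:D} to the pair $(\delta_x,P)$ and integrate against $P(dx)$. Since $I(X;Y_\gamma)=\int D(\Pi^{a(x)}_\gamma\|P_{Y_\gamma})\,P(dx)$, Tonelli's theorem gives \eqref{eq:I}.

For $0<s<t$, sufficiency and Lemma \ref{lem:pyth} give
\begin{equation}\label{eq:split}
\mmle_P(s)=\mmle_P(t)+\E\,\ell(\hat X^P_t,\hat X^P_s).
\end{equation}
So $\mmle_P$ is nonincreasing. If $I(X;Y_\gamma)$ is finite for one $\gamma>0$, it follows that $\mmle_P$ is finite on $(0,\infty)$. Then $I(X;Y_\gamma)$ is finite and continuous for all $\gamma$. It remains to prove that $\mmle_P$ is continuous in this case.

Fix $s>0$. For bounded $g$, Pinsker's inequality gives
\[
\E\big(\E[g(X)|Y_t]-\E[g(X)|Y_{t'}]\big)^2\le2\|g\|_\infty^2\,|I(X;Y_t)-I(X;Y_{t'})| .
\]
Now suppose only that $\E[|g(X)|\,|\,Y_s]<\infty$ almost surely. On each event $\{\E[|g(X)|\,|\,Y_s]\le n\}$, the truncations of $g(X)$ converge to $g(X)$ in $L^1$. Their conditional means given $Y_t$ therefore converge in $L^1$ on that event, uniformly in $t>s$. Hence $t\mapsto\E[g(X)|Y_t]$ is continuous in probability on $(s,\infty)$.

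By Lemma \ref{lem:means}, this applies to every coordinate $u_i$ and almost every coordinate $\lambda(\cdot,z)$. By Fatou's lemma, both terms on the right of \eqref{eq:split} are lower semicontinuous in $t\in(s,\infty)$. Their sum is a finite constant, so both are continuous. As $s>0$ was arbitrary, the proof is complete. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:infty}}

By the law of large numbers, the sequence $(Y_1,Y_2,\dots)$ determines $u(X)$ and the integrals of $\lambda(X,\cdot)$ over a countable generating algebra in each $\Z_k$. An injective Borel map has a Borel inverse, so $X$ is almost surely a measurable function of this sequence. By sufficiency and the continuity of relative entropy along increasing $\sigma$-algebras, $D(P_{Y_n}\|Q_{Y_n})\uparrow D(P\|Q)$ and $I(X;Y_n)\uparrow I(X;X)=H(X)$. Now use \eqref{eq:I} and \eqref{eq:D}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:converse}}

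Fix a finite set $F\subset\X$. For $p\in[0,\infty)^F$, put
\[
H(p)=-\sum_xp_x\ln\frac{p_x}{\sum_{x'}p_{x'}},\qquad U(p)=\inf_b\sum_xp_xL(x,b).
\]
Both functions are homogeneous of degree one. The function $U$ is also concave and coordinatewise nondecreasing. On the relative interior of each face of the cone it is therefore either identically infinite, or finite and continuous. In particular it is Borel.

For a measure $m$ on the simplex with $\int w_x\,dm=1$ for all $x$, and a nonnegative homogeneous Borel function $f$, define
\[
T_mf(p)=\int f(p\circ w)\,m(dw),\qquad(p\circ w)_x=p_xw_x .
\]
If $m$ is the standard measure of a channel and $p$ is a prior, then $T_mf(p)$ is the expected value of $f$ at the posterior. Thus $I(X;Y)=H(p)-T_mH(p)$. By Tonelli's theorem the operators $T_m$ commute. Composing them corresponds to taking the product of channels.

\begin{lemma}\label{lem:unique}
The function $T_mH$ determines $m$.
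\end{lemma}
\begin{IEEEproof}
For $p\in(0,\infty)^F$, let $\Gamma(p)=\int\langle p,w\rangle\ln\langle p,w\rangle\,m(dw)$. Then
\[
T_mH(p)=\Gamma(p)-\sum_xp_x\ln p_x-\sum_xp_x\int w_x\ln w_x\,dm .
\]
So $T_mH$ determines $\Gamma$ up to a linear function. For a multi-index $\mathbf n$ of order $k\ge2$,
\[
\partial^{\mathbf n}\Gamma(1,\dots,1)=(-1)^k(k-2)!\int w^{\mathbf n}\,dm .
\]
This determines all moments of order at least two. Since $\sum_xw_x=1$, it determines the lower ones too. A finite measure on the simplex is determined by its moments.
\end{IEEEproof}

\emph{(i) implies (ii), and uniqueness of the family.} Let $(W_\gamma)$ and $(W'_\gamma)$ obey the relation with the same $U_L$. The two families may coincide. Denote their standard measures on $F$ by $m_\gamma,m'_\gamma$, and the corresponding operators by $T_\gamma,T'_\gamma$. Relation \eqref{eq:obey} says that, on the whole cone,
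\begin{equation}\label{eq:evol}
T_\gamma H=H-\int_0^\gamma T_\alpha U\,d\alpha ,
\end{equation}
and likewise for $T'$. The integral is finite, since $T_\gamma H\ge0$. Hence $T_\gamma H(p)$ is continuous in $\gamma$, and the mutual information tends to zero as $\gamma\downarrow0$.

If $\gamma_n\to\gamma$, any weak limit point $m$ of $m_{\gamma_n}$ satisfies $T_mH=T_\gamma H$, so $m=m_\gamma$ by Lemma \ref{lem:unique}. By compactness, $\gamma\mapsto m_\gamma$ is weakly continuous, and so is $\gamma\mapsto m'_\gamma$.

Fix $p$ and put
\[
\Phi(s,t)=T_sT'_tH(p),\qquad K(s,t)=T_sT'_tU(p).
\]
By the weak continuity just shown, $\Phi$ is continuous and $K$ is Borel. Apply $T_s$ to \eqref{eq:evol} for $T'$. Then apply $T'_t$ to \eqref{eq:evol} for $T$, and commute the operators. We obtain
\[
\Phi(s,t)=\Phi(s,0)-\int_0^tK(s,\alpha)\,d\alpha=\Phi(0,t)-\int_0^sK(\alpha,t)\,d\alpha .
\]
Thus $K$ is locally integrable, and $\partial_s\Phi=-K=\partial_t\Phi$ in the sense of distributions. Since $\Phi$ is continuous, it depends only on $s+t$. That is,
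\[
T_sT'_tH=T_{s+t}H=T'_{s+t}H .
\]
As $F$ was arbitrary, Lemma \ref{lem:unique} gives $W_s\otimes W'_t\equiv W_{s+t}\equiv W'_{s+t}$. This proves (ii) and the uniqueness of the family.

\emph{(ii) implies (iii).} Each Hellinger transform of $W_t$ lies in $[0,1]$ and is multiplicative in $t$. It tends to $1$ as $t\downarrow0$, because the total variation distances tend to zero by Pinsker's inequality. So it equals $e^{-t\psi(\beta)}$ with $0\le\psi(\beta)<\infty$. In particular,
\[
\dH(W^x_t,W^{x'}_t)^2=2\big(1-e^{-t\bar d(x,x')^2}\big)
\]
for a finite function $\bar d$. It is a pseudometric, being the limit of $\dH/\sqrt{2t}$ as $t\downarrow0$. Domination makes $(\X',\bar d)$ separable. Choose a dense sequence $x_0,x_1,\dots$ and weights $c_j>0$ with $\sum_jc_j=1$ and $\sum_jc_j\bar d(x_j,x_0)^2<\infty$.

Let $M_t=\sum_jc_jW_t^{x_j}$ and $w_j=dW_t^{x_j}/dM_t$, so that $\sum_jc_jw_j=1$. Define
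\[
s=\sqrt{w_0},\qquad\tau^2=\sum_jc_j(\sqrt{w_j}-s)^2,\qquad v_j=\frac{\sqrt{w_j}-s}{\tau}\quad\text{on }\{\tau>0\}.
\]
By the triangle inequality for the weighted norm, $(\tau,s,v)$ lies in the compact metrizable set
\[
\mathcal K=\big\{(\tau,s,v):\ s\ge0,\ |s-1|\le\tau\le1+c_0^{-1/2},\ |v_j|\le c_j^{-1/2},\ s+\tau v_j\ge0\ \text{ for all }j\big\}.
\]
Let $\chi_t$ be the image on $\mathcal K$ of the measure $t^{-1}\tau^2\,dM_t$. Its mass is at most $2\sum_jc_j\bar d(x_j,x_0)^2$. So $\chi_{t_n}$ converges weakly to a finite measure $\chi$ along some sequence $t_n\downarrow0$.

For a probability vector $\beta$ with finite support, put
\[
g_\beta=\tau^{-2}\Big[\sum_j\beta_j(s+\tau v_j)^2-\prod_{j:\beta_j>0}(s+\tau v_j)^{2\beta_j}\Big]\qquad\text{for }\tau>0 .
\]
On $\mathcal K$ we have $s\to1$ as $\tau\to0$. A second-order Taylor expansion shows that $g_\beta$ extends continuously to $\tau=0$, with value $2\sum_j\beta_j(v_j-\bar v)^2$, where $\bar v=\sum_j\beta_jv_j$. Moreover,
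\[
\int g_\beta\,d\chi_t=\frac1t\int\Big(\sum_j\beta_jw_j-\prod_{j:\beta_j>0}w_j^{\beta_j}\Big)dM_t=\frac{1-e^{-t\psi(\beta)}}{t}.
\]
Therefore $\psi(\beta)=\int g_\beta\,d\chi$.

Take $\Z=\mathcal K\cap\{\tau>0\}$, $d\nu=\tau^{-2}d\chi$ and $\lambda(x_j,\cdot)=(s+\tau v_j)^2$. Let $u(x_j)$ list the coefficients of $2v_j$ in an orthonormal basis of $L^2(\chi|_{\{\tau=0\}})$, padded with zeros if necessary. Then $\psi(\beta)=\int g_\beta\,d\chi$ is exactly the bracket in \eqref{eq:ht}. So $W_t$ and the channel $x_j\mapsto\Pi_t^{a(x_j)}$ have the same Hellinger transforms on the dense sequence. In particular $d(a(x_i),a(x_j))=\bar d(x_i,x_j)$.

For $x\in\X'$, let $j_n(x)$ be the least $j$ with $\bar d(x,x_j)\le2^{-n}$. This is a Borel function of $x$. The sequence $a(x_{j_n(x)})$ has summable increments in $d$, so it converges in $d$ and in almost every coordinate. Let $a(x)$ be its coordinatewise limit, set to zero where no finite limit exists. Then $u$ and $\lambda$ are Borel. Hellinger transforms are continuous in total variation, so the equivalence extends to all of $\X'$. This proves (iii).

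\emph{(iii) implies (i).} Every finite set of inputs is dominated. By Lemma \ref{lem:low}(a), for finitely supported $P$,
\[
U_*(P):=\lim_{\delta\downarrow0}\delta^{-1}I(X;Y_\delta)=\E_P\,\ell(a(X),\E_Pa(X))
\]
in any representation on a finite set that carries $P$. Let $\mathcal B$ be the set of finitely supported laws $Q$, and put $L(x,Q)=\ell(a(x),\E_Qa(X))$. Lemmas \ref{lem:pyth} and \ref{lem:psi}(c) give
\begin{equation}\label{eq:intrinsic}
\ell(a(x),\E_Qa(X))=\lim_{\epsilon\downarrow0}\epsilon^{-1}\big[U_*(\epsilon\delta_x+(1-\epsilon)Q)-(1-\epsilon)U_*(Q)\big].
\end{equation}
So $L$ does not depend on the representation chosen. Lemma \ref{lem:pyth} gives $U_L=U_*$, and Theorem \ref{thm:I} gives \eqref{eq:obey}.

\emph{Uniqueness of $U_L$.} Let $L$ be any loss satisfying (i), and let the prior $p$ have support $F$. As $\alpha\downarrow0$, the posterior tends to $p$ in probability. If $U(p)=\infty$, then $U=\infty$ on the open simplex. Then $T_\alpha U(p)=\infty$ for all small $\alpha$, which contradicts \eqref{eq:evol}. So $U(p)<\infty$. It follows that $U$ is continuous at $p$, and bounded on the simplex by $U(p)/\min_xp_x$. Hence $T_\alpha U(p)\to U(p)$, and \eqref{eq:evol} gives $U(p)=U_*(p)$. \hfill$\blacksquare$

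\subsection{Proof of Theorem \ref{thm:nef}}

Absorbing a factor into $\mu$, assume that $\theta(x_0)=0$. Choose $x_1$ with $\theta(x_1)\ne0$. We use (ii) of Theorem \ref{thm:converse}.

The mass of the part of $W_t^x$ that is absolutely continuous with respect to $W_t^{x'}$ is determined by the standard measure. It is multiplicative in $t$, lies in $[0,1]$, and equals $1$ at $\gamma_0$. So it equals $1$ for all $t$, and we may define
\[
\Lambda_t(x)=\ln\frac{dW_t^x}{dW_t^{x_0}},\qquad S_t=\frac{\Lambda_t(x_1)}{\theta(x_1)} .
\]
By (ii), for each $x$ the laws of $(S_t,\Lambda_t(x))$ under $W_t^{x_0}$ form a convolution semigroup that tends to $\delta_0$ as $t\downarrow0$. In particular, the laws $\mu_t$ of $S_t$ are those of a L\'evy process. Let $\kappa$ be its cumulant generating function.

The laws of $\Lambda_t(x)-\theta(x)S_t$ also form a convolution semigroup. By hypothesis its member at $\gamma_0$ is a point mass. Convolution factors and convolution powers of a point mass are point masses, so all members are point masses. Since $e^{\Lambda_t(x)}$ has mean one, $\kappa(\theta(x))$ is finite and
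\[
\Lambda_t(x)=\theta(x)S_t-t\kappa(\theta(x))\quad\text{almost surely.}
\]
Thus $W_t$ has the same joint laws of likelihood ratios as \eqref{eq:scalar}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:bregman}}

For $L=d_\phi$ we have $U_L(P)=\E_P\phi(X)-\phi(\E_PX)$. We will also use the identity
\begin{equation}\label{eq:taylor}
\lP(|x-r|,|b-r|)=\int_b^x\frac{x-y}{|y-r|}\,dy,\qquad x,b\in J,\ r\notin J .
\end{equation}

Suppose that \eqref{eq:stieltjes} holds. Take $u(x)=(\sigma x,0,0,\dots)$, $\nu=\rho$ and $\lambda(x,r)=|x-r|$. By \eqref{eq:taylor}, $\ell(a(x),a(b))=d_\phi(x,b)<\infty$, so this is a generalized L\'evy channel. Since $a$ is affine, $\E[a(X)|Y_\gamma]=a(\E[X|Y_\gamma])$ for finitely supported inputs. Theorem \ref{thm:I} then gives the relation, and Theorem \ref{thm:converse} gives uniqueness of the family.

Conversely, suppose that a family obeys the relation with loss $d_\phi$. By Theorem \ref{thm:converse}, $U_*=U_L$. Use a representation on $\{x,x'\}$. The triangle inequality through the mean of $a(x)$ and $a(x')$, together with $2d^2\le\ell$, gives
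\[
\bar d(x,x')^2\le2\,U_L\big(\tfrac12\delta_x+\tfrac12\delta_{x'}\big).
\]
The right side tends to zero as $x'\to x$. So $W_1$ is separable in total variation, and there is a representation $a(\cdot)$ on all of $J$.

Let $Q$ be finitely supported with mean $x$. Then $U_L(\epsilon\delta_x+(1-\epsilon)Q)=(1-\epsilon)U_L(Q)$. By \eqref{eq:intrinsic}, $\ell(a(x),\E_Qa(X))=0$. Hence $a$ is affine:
\[
u(x)=u^0+xu^1,\qquad\lambda(x,\cdot)=\lambda^0+x\lambda^1\quad\nu\text{-almost everywhere.}
\]
Nonnegativity at the rational points of $J$ shows that, for almost every $z$ with $\lambda^1(z)\neq0$, the root $r(z)=-\lambda^0(z)/\lambda^1(z)$ lies outside $J$. For such $z$ we have $\lambda(x,z)=|\lambda^1(z)|\,|x-r(z)|$.

Put $\sigma=|u^1|$, and let $\rho$ be the image of $|\lambda^1|\,d\nu$ under $r$. Let $k(x)$ denote the right side of \eqref{eq:stieltjes}. Apply \eqref{eq:intrinsic} with $Q=\delta_b$, then the homogeneity of $\lP$ and \eqref{eq:taylor}. This gives
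\[
d_\phi(x,b)=\ell(a(x),a(b))=\int_b^x(x-y)\,k(y)\,dy .
\]
So $k$ is finite at some point of $J$. The ratio $|y-r|/|y'-r|$ is bounded over $r\notin J$, locally uniformly in $y,y'\in J$. Hence $k$ is finite and continuous on $J$, and $\phi''=k$. \hfill$\blacksquare$

\section{Conclusions}\label{sec:conclusions}

An I-MMLE relation with a fixed loss holds exactly when independent observations add their SNRs and information vanishes at low SNR. Among channels with densities, these are, up to equivalence, the parallel combinations of Gaussian and Poisson point process channels. For such channels both the matched and the mismatched relations hold for every input law. The channel and the minimum mean loss determine each other. The scalar L\'evy channels of \cite{JVW14} are precisely the one-parameter exponential families in this class.

\end{document}
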